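# The Power of a Content-Blind Feed

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform knows the types of its $n$ users, cannot read or alter their posts, and commits to a public rule that decides who sees which post. Users are fully Bayesian and play a linear-quadratic network game whose state aggregates the posts. We show that this platform is asymptotically as powerful as an unrestricted information designer if and only if two conditions hold. The distribution of types and posts must have full rank, and the number of posts that may be hidden from a user must grow faster than $\sqrt n$. With binary posts, any correlation between types and posts gives full rank. The rule can be deterministic, show every user almost all posts, and give every post the same number of readers. We also characterise what near-complete feeds attain when the rank condition fails. Disclosing the type composition of the hidden posts removes the power of such feeds. The equivalence does not extend to threshold decisions.

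**Keywords:** Social media platforms · information design · network games · sample selection

**JEL:** C72 · D82 · D83 · D85

## 1 Introduction

A social media platform looks like a weak information designer. The designer of economic theory observes the state and sends any messages she likes. A platform passes on posts that other people have written. Regulation can narrow its discretion further, by requiring that the algorithm be published, that it ignore what posts say, that all authors have equal reach, and that very few posts be withheld.

This paper asks how much power survives all these restrictions when users are fully rational. We start from Chitiva and Hernández (2026), whose platform observes the types of its users and chooses who sees whose post before any post is written. Their users draw no inference from the way their feeds are selected, and collective action then depends only on the number of readers of each post. As they point out, their equilibrium ceases to apply once users know the selection rule. A feed is then a signal about the whole type profile, and posts are no longer independent in the eyes of a reader.

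We solve this problem for large platforms, with any finite sets of types and posts and a general network of strategic interactions. Our main result is that *the restrictions leave the platform with all the power of an unrestricted designer*. Take any information structure. The platform can reproduce the means and covariances of the resulting actions and state, and hence every normalised quadratic payoff, with an error that vanishes uniformly across users and games. It can do so with a deterministic rule under which every user misses exactly $b$ posts and every post is missed by exactly $b$ users, for any $\sqrt n\ll b\ll n$.

The mechanism is that selection by type manufactures noise. By tilting the types of the hidden authors, the platform shifts the sum of the visible posts by an amount of its choosing. The reader knows that a shift has been applied, but she does not know its size. The platform can correlate the shifts across readers in any way, and in a linear-quadratic game correlated noise is all that a designer needs.

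The conditions for the equivalence are exact. The number of hidden posts must be allowed to grow faster than $\sqrt n$, and the matrix of joint probabilities of types and posts must have rank equal to the number of possible posts. If the rank is lower, near-complete feeds make one component of the state public, and we show that this is their only additional constraint.

We then draw the consequences for regulation. Publishing the algorithm and equalising reach do not protect users. When few posts are hidden, telling each user how many authors of each type she has missed does protect her. Finally, we identify something that a content-blind platform cannot do. It cannot reveal whether the state exceeds a threshold without revealing the state itself.

### 1.1 Related Literature

Our informational environment is that of Chitiva and Hernández (2026), who build on the additive-state game of Hagenbach and Koessler (2010). We replace their coarse expectations by rational ones and let the platform commit to its rule. For given $n$ and $b$, all the networks in our construction belong to a single one of their platform-equivalence classes.

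Our benchmark is unrestricted information design (Kamenica and Gentzkow, 2011; Bergemann and Morris, 2016). In linear-quadratic-Gaussian games, the feasible covariance matrices are described by Bergemann and Morris (2013) for symmetric games and by Miyashita and Ui (2023) for networks. That description is theirs. Our contribution is to determine when selection alone attains it. Miyashita and Ui (2024) show that revealing the state to some agents and nothing to the others is optimal in a symmetric continuum game. Our result requires no symmetry, and all our users see nearly the same evidence. Galperti and Perego (2025) study a different constraint, under which information spills over a given network.

Selection of evidence has been studied with a single receiver. Di Tillio, Ottaviani and Sørensen (2017, 2021) ask whether an evaluator gains or loses when a researcher selects her sample. Antić and Chakraborty (2024) characterise the optimal selection of facts for an accept-or-reject decision. We consider many interacting receivers and a sender who never observes the facts.

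Our proofs borrow two ideas. The first is Le Cam's local asymptotic normality (see van der Vaart, 1998). The second is the random-coding argument behind channel resolvability (Han and Verdú, 1993), which we use to make the rule deterministic. The scale $\sqrt n$ is familiar from the influence of coalitions on a majority vote (Ben-Or and Linial, 1985).

Section 2 sets out the model. Section 3 characterises what feeds can attain. Section 4 turns to welfare, regulation and threshold decisions, and Section 5 concludes. Proofs are collected in the appendix.

## 2 Feeds and Actions inside a Platform

Let $N=\{1,\dots,n\}$ be the set of users. User $k$ has a type $t_k\in T$ and a post $s_k\in S$, where $T$ and $S$ are finite and $|S|\ge2$. The pairs $(t_k,s_k)$ are independent draws from a fixed distribution $P$ with full support and marginals $p$ and $\pi$. We say that $P$ has *full rank* if the matrix $(P(\tau,\sigma))_{\tau\in T,\sigma\in S}$ has rank $|S|$. With binary posts, this means only that types and posts are not independent.

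Let the coordinates of $w:S\to\mathbb R^{|S|-1}$ be an orthonormal basis of the mean-zero functions in $L^2(\pi)$. The state is
$$X=\frac1{\sqrt n}\sum_{k\in N}w(s_k).$$
It has mean zero and identity covariance, and it determines every additive aggregate of the posts.

A network $G=(J_1,\dots,J_n)$ specifies the set $J_i\subseteq N\setminus\{i\}$ of authors hidden from each user $i$. The reach $r_k$ is the number of users other than $k$ who see her post. A *rule* selects a network as a function of the type profile $\mathbf t$ and possibly of an independent random seed. The rule is common knowledge. User $i$ observes $t_i$, $J_i$ and $(s_k,r_k)_{k\notin J_i}$. We write $\mathbb E_i$ for her conditional expectation and $\|\cdot\|$ for the $L^2$ norm.

**Definition 1.** A rule has *budget* $b$ if always $|J_i|\le b$ for every $i$. It is *$b$-regular* if always $|J_i|=b$ and $r_k=n-1-b$ for every $i$ and $k$. It is *deterministic* if it uses no seed.

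### 2.1 Equilibrium Actions

Payoffs are quadratic. An equilibrium is a profile of square-integrable actions satisfying
$$a_i=\mathbb E_i[R_i(\mathbf a)],\qquad R_i(\mathbf a)=\sum_{j\ne i}A_{ij}a_j+c_i\cdot X. \tag{1}$$
The interaction matrix $A$ has zero diagonal. It may be asymmetric and have entries of both signs. We omit intercepts, since they shift actions by amounts that do not depend on information.

**Definition 2.** A game is *$B$-stable* if $|c_i|+\sum_j|A_{ij}|\le B$ for every $i$ and the following holds. For all orthogonal projections $\Pi_i$ and vectors $f_i$ in a real Hilbert space, the system $e_i=\Pi_i\sum_jA_{ij}e_j+f_i$ has a unique solution, and $\max_i\|e_i\|\le B\max_i\|f_i\|$.

**Lemma 1 (Stability).** *(i) With bounded $c_i$, the following games are $B$-stable for some $B$ independent of $n$:*

- *games with $\sum_j|A_{ij}|\le\alpha$ for all $i$, where $\alpha<1$ is fixed;*
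- *a fixed game among finitely many of the users, with $A_{ij}=-Q_{ij}/Q_{ii}$ for $i\ne j$ and $Q+Q^\top$ positive definite, the remaining entries of $A$ being zero.*

*(ii) In a $B$-stable game, the system $a_i=\Pi_iR_i(\mathbf a)$ has a unique solution for any orthogonal projections on $L^2$. For every profile $\mathbf x$,*
$$\max_i\|a_i-x_i\|\le B\max_i\|\Pi_iR_i(\mathbf x)-x_i\|. \tag{2}$$
*In particular, $\|a_i\|\le B^2$.*

The first class contains beauty contests on arbitrary networks. The second is the class of interactions in Miyashita and Ui (2023). Conditional expectations are projections, so every information structure has a unique equilibrium. Its actions have mean zero, because $\mathbb E\mathbf a=A\,\mathbb E\mathbf a$.

The *outcome* is the covariance matrix of $(\mathbf a,X)$. We measure the distance between outcomes by the largest difference between corresponding entries. Close outcomes give close values to every quadratic objective whose coefficients have bounded absolute sum. Examples are average welfare in a beauty contest, polarisation, and the disagreement between any two users.

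### 2.2 Discussion of the Assumptions

The platform commits to its rule, as the unrestricted designer commits to her information structure. We think of the rule as a published algorithm, and we evaluate payoffs before types are drawn. Users know exactly which authors they are missing and make every inference that this permits. They do not observe the types of others.

As in Chitiva and Hernández (2026), posts are non-strategic and the state is additive. In their game, a user's own type also enters her ideal action. This term is of lower order than the state, and Section 4.1 accounts for it.

## 3 Influencing Rational Users

An *information structure* gives each user an arbitrary signal, jointly distributed with $(\mathbf t,\mathbf s)$. A designer who chooses it can read every post and add any noise.

**Definition 3.** A sequence of budgets $(b_n)$ is *universal* if, for every $B$ and $\varepsilon>0$, the following holds for all large $n$. For every $B$-stable game and every information structure, some rule with budget $b_n$ has an outcome within $\varepsilon$ of the outcome of that information structure.

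**Theorem 1 (Equivalence of Selection and Information Design).** *The budgets $(b_n)$ are universal if and only if $P$ has full rank and $b_n/\sqrt n\to\infty$. If these conditions hold and $b_n/n\to0$, the rules can be taken to be deterministic and $b_n$-regular.*

The rest of this section explains the construction. We write $\sqrt n\ll b_n\ll n$ when both limits in the theorem hold.

### 3.1 Selection as Noise

**Example 1 (Two voters).** Let types and posts take the values $\pm1$. Types are equally likely, and a post equals the type of its author with probability $\lambda\in(\frac12,1)$. Two voters wish to estimate public sentiment $X=n^{-1/2}\sum_ks_k$. Among the $b$ authors hidden from voter $i$, the platform includes about
$$\frac12\Big(b-\frac{\sqrt n\,Z_i}{2\lambda-1}\Big)$$
of type $+1$. The normalised sum of her visible posts is then close to $X+Z_i$.

Let $Z_1=2\xi$ and $Z_2=-2\xi$, with $\xi$ standard normal. By Proposition 2 below, the Bayesian estimates of the voters approach $(X+2\xi)/5$ and $(X-2\xi)/5$. Their correlation tends to $-3/5$, although they read almost exactly the same posts.

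To extend the example, we separate the directions in which the platform can move a feed from those in which it cannot. Let
$$\mathcal U=\{\mathbb E[h(t)\mid s]:\mathbb E h(t)=0\},\qquad \mathcal V=\{f:\mathbb E[f(s)\mid t]=0\}.$$
These spaces are orthogonal complements among the mean-zero functions on $S$. The dimension of $\mathcal U$ is $d=\operatorname{rank}P-1$, so full rank means $\mathcal V=\{0\}$.

Choose $w=(u,v)$, where $u$ and $v$ are orthonormal bases of $\mathcal U$ and $\mathcal V$, and write $X=(U,V)$ accordingly. There is $h:T\to\mathbb R^d$ such that
$$\mathbb Eh(t)=0,\qquad \mathbb E[h(t)\mid s]=u(s). \tag{3}$$

**Proposition 2 (Simulation of Noise).** *Suppose that $d\ge1$ and $\sqrt n\ll b_n\ll n$, and fix $K<\infty$. There is a sequence $\delta_n\to0$, depending only on $P$, $K$ and $(b_n)$, with the following property.*

*Let $\Gamma$ be a centred Gaussian vector of any finite dimension, independent of $(\mathbf t,\mathbf s)$. Let $Z_1,\dots,Z_n\in\mathbb R^d$ be linear functions of $\Gamma$ with $\mathbb E|Z_i|^2\le K$. Let $\Pi_i$ be the orthogonal projection onto the linear span of the coordinates of $(U+Z_i,V)$. Then there is a $b_n$-regular rule, whose seed includes $\Gamma$, such that*
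$$\|\mathbb E_iL-\Pi_iL\|\le\delta_n\|L\|$$
*for every user $i$ and every linear function $L$ of $(X,\Gamma)$.*

Thus a user forecasts the state, and the noise in the feeds of others, as though she had observed only a Gaussian signal $(U+Z_i,V)$. The identities of the authors and the remaining detail of their posts give her no further help.

Equal reach requires an additional idea. Shifts that point in a common direction would give one type more readers than another, and the reach counts could then betray the types. We absorb this imbalance in the feeds of a vanishing random fraction of the users.

### 3.2 The Attainable Set

Let $\mathcal B$ be the set of covariance matrices of centred vectors $(\mathbf x,X)$ such that $\operatorname{Cov}(X)=I$ and
$$\mathbb E[(R_i(\mathbf x)-x_i)\,x_i]=0\quad\text{for all }i. \tag{4}$$
These are the moment conditions of Bayes correlated equilibrium. By (1), the outcome of every information structure lies in $\mathcal B$. Let $\mathcal B_V\subseteq\mathcal B$ be the subset on which also
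$$\mathbb E[(R_i(\mathbf x)-x_i)\,V]=0\quad\text{for all }i. \tag{5}$$
Condition (5) is the restriction that arises when $V$ is public.

**Theorem 2 (Outcomes of Near-Complete Feeds).** *Suppose that types and posts are not independent and that $\sqrt n\ll b_n\ll n$. For every $B$ there is $\varepsilon_n\to0$ such that, in every $B$-stable game:*

1. *the outcome of every rule with budget $b_n$ is within $\varepsilon_n$ of $\mathcal B_V$;*
2. *every element of $\mathcal B_V$ is within $\varepsilon_n$ of the outcome of a deterministic $b_n$-regular rule.*

Conditions (4) and (5) are linear in the covariance matrix. The choice among all maps from type profiles to near-complete networks therefore reduces asymptotically to a semidefinite program. The distribution of types matters for this program only through the space $\mathcal V$. The strength of the correlation between types and posts affects only how large $n$ must be.

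The platform needs no randomising device because users remain uncertain about the type profile even after reading every post. That uncertainty has entropy of order $n$, whereas a pair of hidden sets can be described with $o(n)$ bits. The type profile can therefore serve as the seed.

## 4 Welfare, Regulation and the Limits of Selection

### 4.1 Three Criteria

We return to the game of Chitiva and Hernández (2026), now with rational users. Types and posts are binary, real-valued and correlated, with full support. The utility of user $i$ is
$$-(1-\alpha)\Big(a_i-\beta_1\sum_ks_k-\beta_2t_i\Big)^2-\frac{\alpha}{n-1}\sum_{j\ne i}(a_i-a_j)^2,$$
with fixed $\alpha\in(0,1)$ and $\beta_1,\beta_2>0$. Let $SW$ be the sum of utilities, $\bar a$ the average action, and $\nu^2=n\beta_1^2\operatorname{Var}(s_1)$. Define volatility, polarisation and welfare loss by
$$\mathrm{vol}=\frac{\operatorname{Var}(\bar a)}{\nu^2},\qquad \mathrm{pol}=\frac{\mathbb E\sum_i(a_i-\bar a)^2}{n\nu^2},\qquad \mathrm{loss}=-\frac{\mathbb E[SW]}{n\nu^2}.$$

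**Corollary 3.** *Along any sequence of rules, every limit point of these three quantities satisfies*
$$0\le\mathrm{vol}\le1,\qquad 0\le\mathrm{pol}\le(1-\alpha)\big(\sqrt{\mathrm{vol}}-\mathrm{vol}\big),\qquad \mathrm{loss}=(1-\alpha)(1-\mathrm{vol}-\mathrm{pol}).$$
*If $\sqrt n\ll b_n\ll n$, every such triple is the limit along some sequence of deterministic $b_n$-regular rules.*

This is the region of unrestricted design in the continuum game of Bergemann and Morris (2013). With coarse users, all $b_n$-regular networks induce the same collective action. With rational users, rules that use only these networks cover the entire region.

No rule changes the mean of collective action. A platform that minimises the expected squared distance of collective action from a target therefore minimises volatility. It can drive volatility to zero, which gives the largest possible loss, $1-\alpha$. To leading order, users who see almost every post are then no better off than in the empty network.

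Two further conclusions hold at this order. The complete network maximises welfare. At a given volatility, the most polarising rule is the best one for users.

### 4.2 Two Safeguards

Theorem 1 shows that a published algorithm, content blindness, equal reach and near-complete coverage do not jointly constrain the platform. The following requirements do.

**Proposition 4 (Safeguards).** *Consider a $B$-stable game and any rule with budget $b$. Let $\mathbf a^{\mathrm{full}}$ be the equilibrium under complete information. There is a constant $C$, depending only on $P$ and $B$, such that:*

1. *$\max_i\|a_i-a_i^{\mathrm{full}}\|\le Cb/\sqrt n$;*
2. *if each user is also told how many of her hidden authors are of each type, then $\max_i\|a_i-a_i^{\mathrm{full}}\|\le C\sqrt{b/n}$.*

Suppose that types and posts are binary and correlated, and that $\sqrt n\ll b_n\ll n$. Disclosing one number to each user then shrinks the attainable set from all of $\mathcal B$ to a single point.

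### 4.3 Threshold Decisions

Theorem 1 concerns second moments. One might conjecture that a more elaborate rule reproduces any information structure in any game. The next result rules this out, for every budget. Fix a user $i$, and let $\theta=c\cdot X$ for a fixed unit vector $c$.

**Theorem 3 (A Threshold Reveals the State).** *Fix $\theta_0\in\mathbb R$ and any sequence of rules. If user $i$ can tell whether $\theta>\theta_0$ with a probability of error that tends to zero, then $\|\mathbb E_i\theta-\theta\|\to0$.*

The user can edit about $\sqrt n$ posts in her feed and ask what she would have concluded from the edited version. Since the platform never read the posts, her conclusion is correct for the edited state as well. She can therefore test every other threshold.

Now suppose that the user accepts a proposal if and only if $\mathbb E_i\theta\ge\bar\theta$, where $\bar\theta>0$. For a standard normal $\xi$, define $\theta_0$ by $\mathbb E[\xi\mid\xi>\theta_0]=\bar\theta$, and let $q^*=\Pr(\xi>\theta_0)$. An unrestricted designer approaches acceptance probability $q^*$ by revealing whether $\theta$ exceeds a cutoff just above $\theta_0$.

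**Corollary 5.** *There is $\varepsilon>0$ such that, for all large $n$, every rule has acceptance probability at most $q^*-\varepsilon$.*

## 5 Conclusions

In linear-quadratic games, knowledge of authors substitutes for knowledge of what they write. Under the rank condition, a platform that hides somewhat more than $\sqrt n$ posts from each user can match any information designer. Its power comes from the reader's uncertainty about the composition of what she has missed, and disclosing that composition removes it.

Three questions remain open. The first concerns rates, since we do not determine how large a platform must be for a given accuracy. The second concerns a platform that cannot commit to its rule. The third concerns other payoffs. Corollary 5 shows that content blindness is costly for threshold decisions, but the exact cost is unknown.

## A Supplementary Materials for Section 2

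**Proof of Lemma 1.** (i) In the first class, the system of Definition 2 is a contraction of modulus $\alpha$ in the norm $\max_i\|e_i\|$.

In the second class, $e_i=f_i$ for users outside the game. For the others, put $e'_i=e_i-f_i$. The system says that $e'_i$ lies in the range of $\Pi_i$ and that
$$\Pi_i(Q\mathbf e')_i=-\Pi_i\sum_{j\ne i}Q_{ij}f_j.$$
The bilinear form defined by $Q$ is bounded and coercive on the product of these ranges. The Lax–Milgram theorem gives a unique solution, with a bound that depends only on $Q$.

(ii) For existence and uniqueness, take $f_i=\Pi_i(c_i\cdot X)$. For (2), note that $\mathbf e=\mathbf a-\mathbf x$ solves the system with $f_i=\Pi_iR_i(\mathbf x)-x_i$. The last claim is (2) at $\mathbf x=0$. ∎

## B Supplementary Materials for Section 3

We write $b=b_n$. The letter $C$ denotes constants independent of $n$, of the user, and of the particular $B$-stable game. We repeatedly use the following consequence of content blindness.

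**(F)** Conditional on $\mathbf t$ and the seed, the posts are independent, and $s_k$ has distribution $P(\cdot\mid t_k)$.

### B.1 Proof of Proposition 2

We first construct the rule, then find the distribution of a feed, and finally compute conditional expectations. We take $n$ large. Every estimate is uniform in $i$, in $\Gamma$, in $(Z_j)$ with $\mathbb E|Z_j|^2\le K$, and in $L$ with $\|L\|\le1$. The *composition* of a set of authors is its vector of type counts.

**Step 1: Target compositions.** For $z\in\mathbb R^d$, the numbers $p(\tau)(b-\sqrt n\,z\cdot h(\tau))$ sum to $b$ by (3). If they are all non-negative, round each up or down to obtain an integer vector $m(z)$ with total $b$. Otherwise set $m(z)=m(0)$. For every $z$,
$$|m(z)-bp|\le C(1+\sqrt n\,|z|). \tag{6}$$
Since $b/\sqrt n\to\infty$, for $z$ in any fixed bounded set and $n$ large,
$$m_\tau(z)=p(\tau)\big(b-\sqrt n\,z\cdot h(\tau)\big)+O(1). \tag{7}$$

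**Step 2: A regular network.** Let $\epsilon=(\sqrt n/b)^{1/2}$, which tends to zero. Draw independently a uniform set $D$ of $\ell=\lceil\epsilon n\rceil$ users. Let $n_\tau$ be the number of authors of type $\tau$, and put
$$\Delta_\tau=bn_\tau-\sum_{i\notin D}m_\tau(Z_i).$$
Then $\sum_\tau\Delta_\tau=b\ell$. By (6),
$$\mathbb E|\Delta_\tau-b\ell p(\tau)|\le b\sqrt n+Cn^{3/2}\le C\epsilon\, b\ell.$$
Hence the event $\mathcal G$ that $\Delta_\tau\ge0$ and $n_\tau\ge np(\tau)/2$ for all $\tau$ has probability $1-o(1)$. Outside $\mathcal G$, use the regular network $J_i=\{i+1,\dots,i+b\}$ modulo $n$.

On $\mathcal G$, give each $i\notin D$ the composition $m^i=m(Z_i)$. Split $\Delta$ into $\ell$ non-negative integer vectors $m^i$, $i\in D$, each with total $b$. Then $\sum_im^i_\tau=bn_\tau$ and $m^i_\tau\le b<n_\tau$.

For each $\tau$, place the authors of type $\tau$ around a circle in an independent, uniformly random order. Go round the circle $b$ times, assigning the first $m^1_\tau$ authors to $J_1$, the next $m^2_\tau$ to $J_2$, and so on. Every set has $b$ elements and every author belongs to $b$ sets. Given $(\mathbf t,\Gamma,D)$, each $J_i$ is uniform among the subsets of $N$ with composition $m^i$. In particular, $i\in J_i$ has probability at most $Cb/n$.

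We now repair the sets that contain their own user. While $i\in J_i$ for some $i$, choose $j$ uniformly among the $n-b$ users with $i\notin J_j$. Since $|J_i|=|J_j|$, there is $k\in J_j\setminus J_i$. Move $i$ from $J_i$ to $J_j$, and move $k$ from $J_j$ to $J_i$. This preserves the size of every set and the number of sets containing each author. It creates no new violation, since $k\ne i$ and $j\ne i$.

The process therefore ends in a $b$-regular network. The expected number of exchanges is at most $Cb$. A given set is thus altered with probability at most $Cb/n+Cb/(n-b)=o(1)$.

Fix a user $i$. Call an *ideal draw* a uniform subset of $N\setminus\{i\}$ with composition $m(Z_i)$, or a uniform $b$-subset of $N\setminus\{i\}$ if that composition is infeasible. Let $J_i^\circ$ be her set before the repairs if $\mathcal G$ occurs, $i\notin D$, and that set does not contain $i$. Otherwise let $J_i^\circ$ be a fresh ideal draw. Then, given $(\mathbf t,\mathbf s,\Gamma)$, the set $J_i^\circ$ is an ideal draw, and
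$$\Pr(J_i\ne J_i^\circ)=o(1). \tag{8}$$

**Step 3: The visible sum.** Reach is constant, so the information of user $i$ is her feed $F=(t_i,J_i,(s_k)_{k\notin J_i})$. Let $F^\circ$ be the feed obtained from $J_i^\circ$. Define the following function of the feed:
$$Y=(Y^U,Y^V)=\frac1{\sqrt n}\sum_{k\notin J_i,\ k\ne i}w(s_k).$$
Suppose that $Z_i$ lies in a fixed bounded set and that $m(Z_i)$ is feasible. Condition on the types, $\Gamma$ and $J_i^\circ$. By (F), the vector $n^{-1/2}\sum_{k\in J_i^\circ}w(s_k)$ has total variance at most $Cb/n$. By (7) and (3), its mean is
$$-\mathbb E[w(s)h(t)^\top]Z_i+O(n^{-1/2})=-(Z_i,0)+O(n^{-1/2}).$$
The variables $Z_i$ are uniformly tight, and infeasibility has probability $o(1)$. Together with (8), this gives
$$Y-(U+Z_i,V)\to0\quad\text{in probability}. \tag{9}$$

**Step 4: The distribution of a feed.** Let $n'=n-1-b$. For bounded $z$ and large $n$, define the distributions
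$$p_z(\tau)=p(\tau)\big(1+n^{-1/2}z\cdot h(\tau)\big),\qquad \pi_z(\sigma)=\pi(\sigma)\big(1+n^{-1/2}z\cdot u(\sigma)\big).$$
By (3), an author whose type is drawn from $p_z$ writes a post with distribution $\pi_z$. Let $Q_z$ be the law of a feed with three independent parts: the pair $(t_i,s_i)$ drawn from $P$, a uniform hidden $b$-subset of $N\setminus\{i\}$, and $n'$ other visible posts drawn independently from $\pi_z$.

The law of $F^\circ$ given $\Gamma$ depends only on $z=Z_i$. We claim that it is within $o(1)$ of $Q_z$ in total variation, uniformly for bounded $z$.

Given $z$, the sequence $(t_k,\mathbf 1\{k\in J_i^\circ\})_{k\ne i}$ is exchangeable and independent of $(t_i,s_i)$. Hence $J_i^\circ$ is uniform and independent of the composition of the $n'$ visible authors. Given both, the visible types are in uniformly random order. The same is true when the hidden set is uniform and the visible types are independent draws from $p_z$. By (F), it therefore suffices to compare the two visible compositions.

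Outside an event of probability $o(1)$, the first is a $\operatorname{Mult}(n-1,p)$ vector minus $m(z)$. The second is $\operatorname{Mult}(n',p_z)$. Both are integer vectors with total $n'$. By (7), their means differ by $O(1+b/\sqrt n)=o(\sqrt n)$. Both covariance matrices, divided by $n$, converge to $\operatorname{diag}(p)-pp^\top$.

By the local limit theorem for multinomial distributions, which follows from Stirling's formula, the ratio of their probability mass functions tends to one uniformly within any fixed multiple of $\sqrt n$ of the means. Chebyshev's inequality controls the remaining mass. This proves the claim.

Next, the likelihood ratio
$$\frac{dQ_z}{dQ_0}=\prod_{k\notin J_i,\ k\ne i}\big(1+n^{-1/2}z\cdot u(s_k)\big)$$
is at most $\exp(z\cdot Y^U)$. By Taylor's formula and the law of large numbers, its logarithm is $z\cdot Y^U-|z|^2/2+o(1)$ in $Q_0$-probability, uniformly for bounded $z$. Put
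$$\Lambda(z,y)=\exp(z\cdot y-|z|^2/2)\le\exp(|y|^2/2).$$
Let $\gamma$ be the law of $\Gamma$ and $\mu$ the law of $(\Gamma,F)$. Let $\tilde\mu$ be the measure with density $\Lambda(Z_i,Y^U)$ with respect to $\gamma\otimes Q_0$. For every fixed $M$,
$$|\mu-\tilde\mu|\big(\{|Y^U|\le M\}\big)\to0. \tag{10}$$
Indeed, on $\{|Z_i|\le M'\}$ this follows from (8), the claim and bounded convergence. The rest has total mass at most $(1+e^{M^2/2})K/M'^2$ under the two measures, and $M'$ is arbitrary.

**Step 5: Conditional expectations.** Let $\|L\|\le1$, and write $L=L'+L''$ with $L'=\Pi_iL$. Both terms are linear in $(X,\Gamma)$ and have norm at most one. Their fourth moments are therefore bounded by $C$.

The covariance matrix of $(U+Z_i,V)$ dominates the identity. Hence $L'=g'\cdot(U+Z_i,V)$ with $|g'|\le1$. Truncate $L'$ and $g'\cdot Y$ at $\pm M$. By (9), the truncations differ by $o(1)$ in $L^2$. Truncating $L'$ changes it by at most $C/M$ in $L^2$. Since $Y$ is a function of the feed and $M$ is arbitrary, $\|\mathbb E_iL'-L'\|\to0$.

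The term $L''$ is orthogonal to $V$ and to $U+Z_i$. It therefore has the form
$$L''=\zeta-g\cdot U,\qquad g=\mathbb E[\zeta Z_i],$$
where $\zeta$ is linear in $\Gamma$ and $\|\zeta\|^2+|g|^2\le1$. Since $\nabla_z\Lambda=(y-z)\Lambda$, Gaussian integration by parts gives, for every $y$,
$$\mathbb E\big[\big(\zeta-g\cdot(y-Z_i)\big)\Lambda(Z_i,y)\big]=0. \tag{11}$$

Put $\tilde L=\zeta-g\cdot(Y^U-Z_i)$ and $\psi=\operatorname{sgn}(\mathbb E_iL'')\,\mathbf 1\{|Y^U|\le M\}$. Since $\psi$ is a function of the feed, (11) gives $\int\tilde L\psi\,d\tilde\mu=0$. Moreover, $|\tilde L\psi|\le|\zeta|+|Z_i|+M$. For fixed $M$, the second moment of $\tilde L\psi$ is thus bounded under both $\mu$ and $\tilde\mu$. By (10) and the Cauchy–Schwarz inequality, $\mathbb E[\tilde L\psi]\to0$.

By (9), the variable $(L''-\tilde L)\psi$ tends to zero in probability. It is bounded in $L^2$, so its mean also tends to zero. Consequently,
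$$\mathbb E|\mathbb E_iL''|\le\mathbb E[L''\psi]+\Pr(|Y^U|>M)^{1/2}\le o(1)+C/M.$$
Since $M$ is arbitrary, $\mathbb E_iL''\to0$ in $L^1$. The inequality $\|f\|_2\le\|f\|_1^{1/3}\|f\|_4^{2/3}$ gives convergence in $L^2$. Adding the results for $L'$ and $L''$ completes the proof. ∎

### B.2 Removing the Seed

**Lemma 6.** *Suppose that $|T|\ge2$ and $b_n=o(n)$. There is $c>0$ such that the following holds for all large $n$. For every $b_n$-regular rule there is a deterministic $b_n$-regular rule such that, for all $i$ and $j$, the laws of $(\mathbf s,t_i,t_j,J_i,J_j)$ under the two rules are within $e^{-cn}$ in total variation.*

**Proof.** Independently for each $\mathbf t\in T^n$, draw one network from the distribution that the given rule assigns to $\mathbf t$. The resulting table is a deterministic regular rule.

Fix $i$, $j$ and $\mathbf s$. The tuple $O(\mathbf t)=(t_i,t_j,J_i,J_j)$ has at most $|T|^2\binom nb^2$ possible values. Under the table, the conditional probability of a value $o$ given $\mathbf s$ is
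$$\sum_{\mathbf t}\Pr(\mathbf t\mid\mathbf s)\,\mathbf 1\{O(\mathbf t)=o\}.$$
Its mean over tables is the corresponding probability under the original rule. Its variances over tables, summed over $o$, are at most $\sum_{\mathbf t}\Pr(\mathbf t\mid\mathbf s)^2$. The expectation of this last sum over $\mathbf s$ is $\kappa^n$, where
$$\kappa=\mathbb E\sum_\tau P(\tau\mid s_1)^2<1$$
by full support. By the Cauchy–Schwarz and Jensen inequalities, the expected sum over all pairs $(i,j)$ of the total variation distances is at most
$$n^2\,|T|\binom nb\kappa^{n/2}.$$
This is exponentially small, since $\log\binom nb=o(n)$. Some table does at least as well as the average. ∎

### B.3 Proof of Theorem 2

**Part 1.** Let $\mathbf a$ be the equilibrium under a rule with budget $b$. Put $\rho_i=R_i(\mathbf a)-a_i$ and $\delta=\sqrt{b/n}$. By (F) and $\mathbb E[v(s)\mid t]=0$, the vector $V$ is within $C\delta$ in $L^2$ of $n^{-1/2}\sum_{k\notin J_i}v(s_k)$, which user $i$ observes. Since $\mathbb E_i\rho_i=0$,
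$$\mathbb E[\rho_ia_i]=0,\qquad|\mathbb E[\rho_iV]|\le C\delta.$$
Let $a_i^\circ$ be $a_i$ minus its linear projection on $V$. Let $\xi_i$ be standard normal variables independent of everything else. Let $\Pi_i$ project onto the span of $a_i^\circ+\sqrt\delta\,\xi_i$ and the coordinates of $V$. The first of these vectors is orthogonal to $V$ and has norm at least $\sqrt\delta$. Hence
$$\|\Pi_ia_i-a_i\|\le\sqrt\delta,\qquad\|\Pi_i\rho_i\|\le C\sqrt\delta.$$
The solution of $x_i=\Pi_iR_i(\mathbf x)$ satisfies (4) and (5). By (2), it is within $C\sqrt\delta$ of $\mathbf a$. All norms are bounded, so the two covariance matrices are within $C\sqrt\delta$.

**Part 2.** Fix $\Omega\in\mathcal B_V$ and $\eta\in(0,1)$. In this part, the constants $C$ do not depend on $\eta$. The $o(1)$ terms may depend on $\eta$, but not on the game or on $\Omega$.

**Step 1: A target profile.** Let $\mathbf x=\Omega_{xX}X+\boldsymbol\xi'$, where $\boldsymbol\xi'$ is an independent centred Gaussian vector with covariance $\Omega_{xx}-\Omega_{xX}\Omega_{Xx}$. This Schur complement is positive semidefinite, and $(\mathbf x,X)$ has covariance $\Omega$. By (4), $x_i$ is the projection of $R_i(\mathbf x)$ onto the span of $x_i$. Lemma 1 then gives $\|x_i\|\le B^2$.

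Let $x_i^\circ$ be $x_i$ minus its linear projection on $V$. Put $\hat x_i=x_i^\circ/\|x_i^\circ\|$ if $x_i^\circ\ne0$, and otherwise let $\hat x_i$ be a fresh standard normal variable. We can write
$$\hat x_i=\kappa_i\,e_i\cdot U+\xi_i,$$
where $e_i\in\mathbb R^d$ is a unit vector, $\kappa_i\in[0,1]$, and $\xi_i$ is Gaussian noise of variance at most one. By (4) and (5), $\rho_i=R_i(\mathbf x)-x_i$ is orthogonal to $V$ and to $\hat x_i$.

**Step 2: The noise.** Let $W_i\in\mathbb R^d$ be fresh standard normal vectors, and define
$$Z_i=\frac{\xi_i}{\kappa_i+\eta}\,e_i+\frac1\eta(I-e_ie_i^\top)W_i.$$
Then $\mathbb E|Z_i|^2\le d/\eta^2$. The coordinates of $U+Z_i$ span the same space as those of
$$O_i=(\eta I+\kappa_ie_ie_i^\top)(U+Z_i)=e_i\hat x_i+(I-e_ie_i^\top)W_i+\eta U.$$
The vector $O_i$ is orthogonal to $V$. Its covariance is $(1+\eta^2)I+2\eta\kappa_ie_ie_i^\top$, which dominates $I$. With $\Pi_i$ as in Proposition 2, it follows that
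$$\|\Pi_i\rho_i\|\le|\mathbb E[\rho_iO_i]|=\eta\,|\mathbb E[\rho_iU]|\le C\eta.$$
Since $e_i\cdot O_i=\hat x_i+\eta\,e_i\cdot U$, we also have $\|\Pi_ix_i-x_i\|\le C\eta$.

Let $\Gamma$ collect all the Gaussian variables above. Proposition 2 gives a regular rule under which
$$\|\mathbb E_ix_i-x_i\|+\|\mathbb E_iR_i(\mathbf x)-x_i\|\le C\eta+o(1)$$
for every $i$. Let $\varphi_i$ be $\mathbb E_ix_i$ truncated at $\pm n$, regarded as a function of the feed and set to zero at feeds of probability zero. The fourth moments of $x_i$ are bounded, so
$$\|\varphi_i-x_i\|+\|\mathbb E_i[R_i(\boldsymbol\varphi)-\varphi_i]\|\le C\eta+o(1). \tag{12}$$

**Step 3: A deterministic rule.** Replace the rule by the one from Lemma 6, and keep the functions $\varphi_i$. Each second moment of $(\boldsymbol\varphi,X)$ changes by at most $Cn^2e^{-cn}$.

We have $|R_i(\boldsymbol\varphi)-\varphi_i|\le Cn$. Therefore, under either rule,
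$$\|\mathbb E_i[R_i(\boldsymbol\varphi)-\varphi_i]\|^2=\max_\psi\ \mathbb E\big[2\psi\,(R_i(\boldsymbol\varphi)-\varphi_i)-\psi^2\big],$$
where $\psi$ ranges over the functions of the feed of $i$ that are bounded by $Cn$. After expanding $R_i$, each term involves only $\mathbf s$ and the feeds of two users. Since $\sum_j|A_{ij}|\le B$, the maximum also changes by at most $Cn^2e^{-cn}$.

By (12) and (2), the equilibrium under the deterministic rule is within $C\eta+o(1)$ of $\boldsymbol\varphi$. Its outcome is therefore within $C\eta+o(1)$ of $\Omega$. We let $n\to\infty$ and then $\eta\to0$. ∎

### B.4 Proof of Theorem 1

**Sufficiency.** Under full rank, $\mathcal B_V=\mathcal B$, and this set contains the outcome of every information structure. If $b_n=o(n)$, Theorem 2 gives the result with deterministic $b_n$-regular rules. In general, apply it to $\min\{b_n,\lfloor n^{3/4}\rfloor\}$.

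**Necessity of the budget.** Suppose that $b_n\le C\sqrt n$ along a subsequence. Take $A=0$ and $c_i\cdot X=X_1$. The normalised sum $\hat X$ of $w_1(s_k)$ over the posts that user $i$ sees always satisfies $|\hat X-X_1|\le M$, for some constant $M$. Hence, under every rule,
$$\mathbb E|a_i|\ge\mathbb E\big[X_1\mathbf 1\{\hat X>M+1\}\big]\ge\Pr(X_1>2M+1).$$
The right-hand side has a positive limit by the central limit theorem. Without information, however, $a_i=0$.

**Necessity of the rank condition.** Suppose that $\mathcal V\ne\{0\}$. Take $A=0$ and $c_i\cdot X=V_1$. Under any rule, whatever its budget, (F) gives $a_i=n^{-1/2}\sum_{k\notin J_i}v_1(s_k)$. Therefore
$$\mathbb E[a_1a_2]=\frac1n\,\mathbb E\sum_{k\notin J_1\cup J_2}v_1(s_k)^2\ge0.$$
Now let a designer tell user 1 whether $E_1=\{0<V_1\le1\}$ occurs, and user 2 whether $E_2=\{V_1>1\}$ occurs. Then $a_j=g_j(\mathbf 1_{E_j}-\Pr(E_j))$, where the constants $g_j$ and $\Pr(E_j)$ have positive limits. The two events are disjoint, so
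$$\mathbb E[a_1a_2]=-g_1g_2\Pr(E_1)\Pr(E_2)$$
has a negative limit. ∎

Both necessity arguments remain valid if the designer must let each user see her own type and post, since this changes the actions above by $o(1)$.

## C Supplementary Materials for Section 4

**Proof of Corollary 3.** Taking expectations in the best responses gives $\mathbb Ea_i=\beta_1n\,\mathbb Es_1+\beta_2\mathbb Et_1$ under every rule. Centre the actions and divide them by $\nu$. Let $X$ be the standardised sum of the posts. The resulting system is (1), with $A_{ij}=\alpha/(n-1)$ for $j\ne i$ and $c_i=1-\alpha$, apart from the additional term $(1-\alpha)\beta_2(t_i-\mathbb Et_i)/\nu$. By stability, removing this term changes the actions by $O(n^{-1/2})$. We may therefore work with (1).

Let $\omega=\mathbb E[\bar aX]$, so that $\omega^2\le\mathrm{vol}$. Averaging (4) over users gives
$$\Big(1+\frac\alpha{n-1}\Big)\mathrm{pol}=(1-\alpha)(\omega-\mathrm{vol}). \tag{13}$$
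Hence $\mathrm{vol}\le\omega\le\sqrt{\mathrm{vol}}$, which gives the inequalities. Expanding the utilities gives
$$\mathrm{loss}=(1-\alpha)(1-2\omega+\mathrm{vol}+\mathrm{pol})+2\alpha\,\mathrm{pol}+o(1).$$
Substituting (13) gives the formula for the loss.

Conversely, take a triple in the region and put $\omega=\mathrm{vol}+\mathrm{pol}/(1-\alpha)$. Let $\xi_0,\dots,\xi_n$ be independent standard normal noises, and let $\bar\xi$ be the average of $\xi_1,\dots,\xi_n$. Define
$$x_i=\omega X+\sqrt{\mathrm{vol}-\omega^2}\;\xi_0+\sigma_n(\xi_i-\bar\xi),$$
where $\sigma_n$ is chosen so that the polarisation of $\mathbf x$ satisfies (13). By symmetry, (4) holds for every user. Since $P$ has full rank, Theorem 2 completes the proof. ∎

**Proof of Proposition 4.** The action $a_i^{\mathrm{full}}$ is linear in $X$ and has norm at most $B^2$. It also satisfies $R_i(\mathbf a^{\mathrm{full}})=a_i^{\mathrm{full}}$. By (2), it suffices to bound $\|X-\mathbb E_iX\|$.

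The normalised sum over the visible posts is always within $Cb/\sqrt n$ of $X$, which gives the first bound. A user who knows the hidden composition $m$ can add $n^{-1/2}\sum_\tau m_\tau\mathbb E[w(s)\mid t=\tau]$ to this sum. By (F), the remaining error has mean square at most $Cb/n$. This gives the second bound. ∎

**Proof of Theorem 3.** Write $\theta(\mathbf s)=n^{-1/2}\sum_kf(s_k)$, where $f=c\cdot w$ is not constant. Let $\psi$ be the function of the feed with which the user guesses $\mathbf 1\{\theta>\theta_0\}$.

Fix $\delta\ne0$. Choose $\sigma,\sigma'\in S$ and $\kappa>0$ such that $\kappa\,\pi(\sigma)(f(\sigma')-f(\sigma))=\delta$. Obtain $\mathbf s'$ from $\mathbf s$ by changing each post equal to $\sigma$ into $\sigma'$, independently with probability $\kappa/\sqrt n$. The difference $\theta(\mathbf s')-\theta(\mathbf s)$ has mean $\delta$ and variance $O(n^{-1/2})$.

Conditional on $(\mathbf t,G)$, both $\mathbf s$ and $\mathbf s'$ have independent coordinates, by (F). By full support, the likelihood ratio of $s_k'$ with respect to $s_k$ has second moment at most $1+C/n$, where $C$ depends on $\delta$. The Cauchy–Schwarz inequality therefore gives, for every set $E$,
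$$\Pr\big((\mathbf t,G,\mathbf s')\in E\big)\le e^{C/2}\,\Pr\big((\mathbf t,G,\mathbf s)\in E\big)^{1/2}.$$
Let $E$ be the set on which $\psi$ guesses wrongly. With probability $1-o(1)$, the value of $\psi$ at the edited feed is then $\mathbf 1\{\theta(\mathbf s')>\theta_0\}$. Since $\theta$ is asymptotically normal, this value equals $\mathbf 1\{\theta(\mathbf s)>\theta_0-\delta\}$ with probability $1-o(1)$.

The edited feed is a function of the actual feed and of independent coin tosses, which do not affect the conditional expectations of the user. Since $\delta$ is arbitrary,
$$\|\mathbb E_i\mathbf 1\{\theta>y\}-\mathbf 1\{\theta>y\}\|\to0\quad\text{for every }y\in\mathbb R.$$
Finally, the fourth moment of $\theta$ is bounded. Hence $\theta$ can be approximated in $L^2$, uniformly in $n$, by a constant plus a finite linear combination of these indicators. ∎

**Proof of Corollary 5.** Suppose that the claim fails. Then, along a subsequence of rules, the acceptance events $H$ satisfy $\liminf\Pr(H)\ge q^*$. Acceptance implies $\mathbb E[\theta\mathbf 1_H]\ge\bar\theta\Pr(H)$. Therefore
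$$\mathbb E\big[\,|\theta-\theta_0|\;|\mathbf 1\{\theta>\theta_0\}-\mathbf 1_H|\,\big]=\mathbb E(\theta-\theta_0)^+-\mathbb E[(\theta-\theta_0)\mathbf 1_H]\le\mathbb E(\theta-\theta_0)^+-(\bar\theta-\theta_0)\Pr(H).$$
We have $\bar\theta>\theta_0$ and $\mathbb E(\theta-\theta_0)^+\to(\bar\theta-\theta_0)q^*$. The left-hand side thus tends to zero. The limiting distribution of $\theta$ has no atom, so $H$ and $\{\theta>\theta_0\}$ differ with probability $o(1)$.

By Theorem 3, $\|\mathbb E_i\theta-\theta\|\to0$. But then $\Pr(H)\to\Pr(\xi\ge\bar\theta)<q^*$, a contradiction. ∎
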